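\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Tm}{Theorem}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\W{\mathcal W}
\def\Hp{\mathcal H_p^\prime}
\title[A short proof of a Wick--It\^o formula]
{A short proof of the Wick--It\^o formula for Gaussian processes with
fractional spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\parindent 0cm
\parskip 5pt

\begin{abstract}
Alpay, Jorgensen and Levanony showed that, for the Gaussian processes
attached to a class of singular spectral measures, the Wick--It\^o integral
is a norm limit of Riemann sums and satisfies an It\^o formula for all $C^2$
functions. We prove both statements directly from the definitions. The first
(Theorem \ref{integral}) comes from a uniform bound on Hermite coefficients.
The second (Theorem \ref{ito}) comes from the ordinary chain rule and one
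integration by parts in a single real variable. One further step extends the
proof to processes whose paths are not differentiable (Theorem \ref{general}).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The second order term in an It\^o formula has two possible sources: (i) the
roughness of the sample paths, and (ii) the product in which the stochastic
integral is written. For the processes which mainly concern us, only the
second source is present. The formula can then be obtained by comparing two
products at a fixed time.

The processes are centered and Gaussian, with covariance
\begin{equation}\label{cov}
E[X_\sigma(t)\overline{X_\sigma(s)}]
=\int_\R\frac{e^{itu}-1}{u}\,\frac{e^{-isu}-1}{u}\,d\sigma(u).
\end{equation}
Alpay, Jorgensen and Levanony \cite{AJL} treat measures $\sigma$ for which
$\mathbf L_2(d\sigma)$ has an orthonormal basis of exponentials, the main
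examples being singular Bernoulli convolutions. They realize $X_\sigma$ and
its derivative $W_\sigma$ in the white noise space, and their main result has
two parts. By \cite[Theorem 7.1]{AJL}, the Wick--It\^o integral
$\int Y\lozenge W_\sigma\,dt$ of a continuous function $Y$ with values in the
Kondratiev space is a limit of Riemann sums in a Hilbert space norm. By
\cite[Theorem 8.2]{AJL}, this integral satisfies an It\^o formula for every
$f\in C^2(\R)$.

Both proofs rest on the work of Alpay, Attia and Levanony \cite{AAL}. The
first uses the theory of perfect countably normed spaces and V\r{a}ge's
inequality. The second has nine steps. It treats exponentials by Wick
calculus, Schwartz functions by the Fourier transform, compactly supported
functions by mollification, and then general $f$. Other proofs are known for
various classes of Gaussian processes. They use the $S$-transform
\cite{AK,Bender,Leb}, an extended divergence operator \cite{HJT}, or the
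conversion of Riemann sums of Wick products into ordinary sums
\cite{BF,DHP,HJT,NT}.

We prove both parts of the result of \cite{AJL} with no added hypothesis. For
the integral, we show that the Hermite coefficients of $Y$ have a common
majorant, and use the fact that Wick multiplication by a coordinate is a
shift. For the It\^o formula, we apply the chain rule to the paths of
$X_\sigma$ and insert the identity
\begin{equation}\label{idea}
f'(X_\sigma)\,W_\sigma
=f'(X_\sigma)\lozenge W_\sigma+f''(X_\sigma)\,E[X_\sigma W_\sigma].
\end{equation}
The only result we take from Gaussian analysis is that products of Hermite
polynomials form an orthogonal basis.

Identity \eqref{idea} is classical; see \cite[Proposition 1.3.3]{Nualart} and
\cite[Section 4]{HY}. We include its proof. The arguments closest to ours are
those of Duncan, Hu and Pasik-Duncan \cite{DHP}, Nualart and Taqqu \cite{NT},
and Hu, Jolis and Tindel \cite{HJT}. They apply the identity to the increments
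along a partition, and must then pass to the limit in Taylor expansions and
correction sums. Applying it to the derivative removes that work. Wick
products with a differentiable noise are also familiar from Wong--Zakai
approximation; see \cite{DLS}.

Sections \ref{sec:wn} and \ref{sec:XW} fix notation and construct the
processes. The two proofs are in Sections \ref{sec:int} and \ref{sec:ito}.
The rest is supplementary: Section \ref{sec:gen} treats more general spectral
measures, and Section \ref{sec:rem} contains remarks.

\section{The white noise space and the Kondratiev spaces}\label{sec:wn}

We recall the definitions; see \cite{HOUZ}. The white noise space
$\W=\mathbf L_2(\Omega,P)$ is generated by independent $\mathcal N(0,1)$
variables $Z_1,Z_2,\ldots$, the images of the Hermite functions. Let
$\mathbf h_n$ be the monic Hermite polynomials, so that
$\mathbf h_n'=n\mathbf h_{n-1}$. As $\alpha$ runs through the finitely
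supported sequences of nonnegative integers, the products
$H_\alpha=\prod_k\mathbf h_{\alpha_k}(Z_k)$ form an orthogonal basis of $\W$,
with $E[H_\alpha^2]=\alpha!$. Thus $F\in\W$ is determined by its
{\it coefficients}
\[
F_\alpha=E[FH_\alpha]/\alpha!.
\]
Let $F(s,\omega)$ be jointly measurable, with
$\int_a^b\|F(s)\|_\W\,ds<\infty$. By Minkowski's inequality and Fubini's
theorem, its pathwise integral lies in $\W$ and
\begin{equation}\label{fubini}
\Big(\int_a^bF(s)\,ds\Big)_\alpha=\int_a^bF(s)_\alpha\,ds.
\end{equation}

Write $(2\N)^\alpha=\prod_k(2k)^{\alpha_k}$. Summing geometric series gives
\begin{equation}\label{sum}
\sum_\alpha(2\N)^{-2\alpha}=\prod_{k\ge1}\big(1-(2k)^{-2}\big)^{-1}<\infty.
\end{equation}
For a formal series $F=\sum F_\alpha H_\alpha$ and $p\in\N$, put
\[
\|F\|_p^2=\sum_\alpha|F_\alpha|^2(2\N)^{-p\alpha},\qquad
|||F|||_p^2=\sum_\alpha(\alpha!)^2|F_\alpha|^2(2\N)^{p\alpha}.
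\]
The first norm defines the Hilbert space $\Hp$, which contains $\W$
contractively. The Kondratiev spaces are $S_{-1}=\bigcup_p\Hp$ and the space
$S_1$ of series for which all the norms $|||\cdot|||_p$ are finite. They are
paired by $\langle F,\Phi\rangle=\sum\alpha!F_\alpha\Phi_\alpha$. The
{\it strong topology} of $S_{-1}$ is given by the seminorms
$\sup_{\Phi\in B}|\langle F,\Phi\rangle|$, where $B\subset S_1$ is bounded in
each norm $|||\cdot|||_p$.

The Wick product is defined by $H_\alpha\lozenge H_\beta=H_{\alpha+\beta}$.
We need it only when one factor has the form $G=\sum g_kZ_k$, and then
\begin{equation}\label{wick}
(F\lozenge G)_\alpha=\sum_kg_kF_{\alpha-\epsilon_k}.
\end{equation}
Here $\epsilon_k$ is the $k$-th unit sequence. Terms whose index has a
negative entry are read as zero, so the sum is finite.

\section{The process and its derivative}\label{sec:XW}

Write $e_t(u)=e^{itu}$ and $\widehat\sigma(t)=\int e_t\,d\sigma$. As in
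\cite{AJL}, let $\sigma$ be a probability measure such that
$e_{\lambda_1},e_{\lambda_2},\ldots$ is an orthonormal basis of
$\mathbf L_2(d\sigma)$. Let $U$ be the isometry from $\mathbf L_2(d\sigma)$
into $\W$ (with complex scalars) which sends $e_{\lambda_k}$ to $Z_k$. By
dominated convergence, $t\mapsto e_t$ is a continuous curve of unit vectors in
$\mathbf L_2(d\sigma)$. We may therefore define
\begin{equation}\label{XW}
W(t)=Ue_t=\sum_k\widehat\sigma(t-\lambda_k)Z_k,\qquad
X(t)=\int_0^tW(s)\,ds.
\end{equation}
These are the processes $W_\sigma$ and $X_\sigma$ of \cite[Section 6]{AJL}; we
drop the subscript. The function $W$ is continuous in $\W$, with
$\|W(t)\|_\W=1$ and $X'=W$. Formula \eqref{cov} holds because $U$ is an
isometry.

The series in \eqref{XW} is also orthogonal and convergent in
$\mathbf L_2(\R\times\Omega,e^{-|t|}dt\,dP)$. Its sum $W(t,\omega)$ is jointly
measurable, represents $W(t)$ for almost every $t$, and almost surely is
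locally integrable in $t$. By \eqref{fubini},
\begin{equation}\label{paths}
X(t,\omega)=\int_0^tW(s,\omega)\,ds
\end{equation}
represents $X(t)$ for every $t$. We use this version of $X$, whose paths are
locally absolutely continuous.

\section{The Wick--It\^o integral}\label{sec:int}

The following is \cite[Theorem 7.1]{AJL}.

\begin{Tm}\label{integral}
Let $Y:[a,b]\to S_{-1}$ be strongly continuous. Then, for some $p\in\N$, the
function $Y\lozenge W$ is continuous from $[a,b]$ into $\Hp$, and
\begin{equation}\label{riemann}
\int_a^bY(t)\lozenge W(t)\,dt=\lim_{|\Delta|\to0}\sum_{j=0}^{n-1}
Y(t_j)\lozenge\big(X(t_{j+1})-X(t_j)\big)
\end{equation}
in the norm of $\Hp$. Here $|\Delta|$ is the mesh of the partition
$\Delta:a=t_0<\cdots<t_n=b$.
\end{Tm}

{\bf Proof:}

STEP 1: {\it For some $p\ge2$, the function $Y$ is continuous into $\Hp$.}

We claim that there is a $q\in\N$ such that
\begin{equation}\label{majorant}
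|Y(t)_\alpha|\le q\,(2\N)^{q\alpha}\quad\text{for all $t$ and $\alpha$.}
\end{equation}
If not, choose for each $q$ a pair $(s_q,\alpha(q))$ at which
\eqref{majorant} fails, and set
\[
\Phi_q=(2\N)^{-q\alpha(q)}H_{\alpha(q)}/\alpha(q)!.
\]
Then $|||\Phi_q|||_p^2=(2\N)^{(p-2q)\alpha(q)}\le1$ as soon as $2q\ge p$, so
the $\Phi_q$ form a bounded set in $S_1$. Hence
$t\mapsto\sup_q|\langle Y(t),\Phi_q\rangle|$ is a continuous real function on
$[a,b]$. But it exceeds $q$ at $s_q$ for every $q$, which is impossible.

Take $p=2q+2$. By \eqref{majorant} and \eqref{sum}, the series
$\sum Y(t)_\alpha H_\alpha$ converges in $\Hp$ uniformly in $t$. Its terms are
continuous, and hence so is its sum.

STEP 2: {\it The Riemann sums converge in $\Hp$.}

Wick multiplication by $Z_k$ shifts indices by $\epsilon_k$, so that
$\|F\lozenge Z_k\|_p=(2k)^{-p/2}\|F\|_p$. Since $\sum_k(2k)^{-p}<1$, the
triangle and Cauchy--Schwarz inequalities give, for $G=\sum g_kZ_k$,
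\begin{equation}\label{shift}
\|F\lozenge G\|_p\le\|F\|_p\sum_k|g_k|(2k)^{-p/2}\le\|F\|_p\|G\|_\W.
\end{equation}
Thus $Y\lozenge W$ is continuous in $\Hp$, and Wick multiplication by $Y(t_j)$
commutes with the integral in \eqref{XW}. The integral and the sum in
\eqref{riemann} therefore differ by
\[
\sum_j\int_{t_j}^{t_{j+1}}\big(Y(t)-Y(t_j)\big)\lozenge W(t)\,dt.
\]
This has norm at most $(b-a)\max_{|t-s|\le|\Delta|}\|Y(t)-Y(s)\|_p$, which
tends to $0$ by uniform continuity.\qed

\section{The It\^o formula}\label{sec:ito}

As in \cite[Section 8]{AJL}, the process $X$ is now real (equivalently,
$\sigma$ is even), and $r(t)=E[X(t)^2]$. Since $X'=W$ in $\W$, the function
$r$ is $C^1$, and
\begin{equation}\label{rprime}
r'(t)=2E[X(t)W(t)].
\end{equation}

No growth condition will be placed on $f$, so $f'(X(s))$ need not have a
Hermite expansion; consider $f(x)=e^{x^4}$. The stochastic integral of $f'(X)$
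is therefore understood by the usual localization. Fix $t_0<t$. The events
\[
\Omega_n=\Big\{\max_{t_0\le s\le t}|X(s)|<n\Big\}
\]
increase to an event of probability one. The integral for $f$ is the random
variable which agrees almost surely on $\Omega_n$ with the integral
\eqref{riemann} of $f_n'(X)$, for every $n$ and every compactly supported
$f_n\in C^2(\R)$ equal to $f$ on $[-n,n]$. Its existence is proved along with
the formula, which is \cite[Theorem 8.2]{AJL}.

\begin{Tm}\label{ito}
For every $f\in C^2(\R)$ and $t_0<t$, almost surely,
\begin{equation}\label{formula}
\begin{split}
f(X(t))-f(X(t_0))&=\int_{t_0}^tf'(X(s))\lozenge W(s)\,ds\\
&\quad+\frac12\int_{t_0}^tf''(X(s))\,r'(s)\,ds.
\end{split}
\end{equation}
If $f'$ and $f''$ are bounded, the first integral is that of Theorem
\ref{integral}, and it belongs to $\W$.
\end{Tm}

{\bf Proof:}

STEP 1: {\it Let $\xi=\sum x_kZ_k$ and $G=\sum g_kZ_k$ be real elements of
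$\W$, and let $\varphi\in C^1(\R)$ be bounded with bounded derivative. Then}
\begin{equation}\label{product}
\varphi(\xi)\lozenge G=\varphi(\xi)\,G-\varphi'(\xi)\,E[\xi G].
\end{equation}

Each coefficient of either side is a continuous linear function of
$(g_k)\in\ell_2$, so we may take $G=Z_k$. Integrate by parts against the
Gaussian density of $Z_k$, keeping the other variables fixed. Since
$\mathbf h_n'=n\mathbf h_{n-1}$, this gives
\[
E[Z_k\,\varphi(\xi)H_\alpha]
=x_k\,E[\varphi'(\xi)H_\alpha]+\alpha_k\,E[\varphi(\xi)H_{\alpha-\epsilon_k}].
\]
Divide by $\alpha!$. In view of \eqref{wick}, the two sides of
\eqref{product} have the same coefficient of index $\alpha$.

STEP 2: {\it Formula \eqref{formula} holds.}

For any $f\in C^2(\R)$ define, path by path,
\[
J_f=\int_{t_0}^t\Big(f'(X(s))\,W(s)-\frac12f''(X(s))\,r'(s)\Big)ds.
\]
By \eqref{paths} and the chain rule, the first term integrates to
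$f(X(t))-f(X(t_0))$. So \eqref{formula} holds with $J_f$ in place of the
stochastic integral, and it remains to identify the two.

Let $f'$ and $f''$ be bounded. Then $f'$ is Lipschitz, so $f'(X)$ is
continuous in $\W$ and Theorem \ref{integral} applies to it. By
\eqref{product} and \eqref{rprime}, the integrand of $J_f$ is
$f'(X(s))\lozenge W(s)$, and it is bounded in $\W$. By \eqref{fubini}, $J_f$
lies in $\W$ and has the coefficients
$\int_{t_0}^t(f'(X(s))\lozenge W(s))_\alpha\,ds$. The integral of Theorem
\ref{integral} has the same coefficients, and hence equals $J_f$.

For general $f$, the integral \eqref{riemann} of $f_n'(X)$ is thus $J_{f_n}$,
and $J_{f_n}=J_f$ on $\Omega_n$. So the localized integral exists and equals
$J_f$.\qed

\section{More general spectral measures}\label{sec:gen}

The proof just given uses differentiable paths, while the other methods
mentioned in the introduction also reach rough processes. The restriction is
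easily removed. A coefficient of \eqref{formula} involves only finitely many
$Z_k$ individually, and all the others can be merged into a single variable.

\begin{Tm}\label{general}
Let $X(t)=\sum x_k(t)Z_k$, $t\in[a,b]$, be a real process in $\W$ whose
variance $r$ is absolutely continuous. Assume that the $x_k$ are $C^1$, with
$|x_k'|\le Ck^m$ for some constants $C$ and $m$, and put
$W=\sum x_k'Z_k\in S_{-1}$. Then Theorem \ref{integral} holds, and
\eqref{formula} holds for every $f\in C^2(\R)$ with $f'$ and $f''$ bounded. If
$X$ has continuous paths, \eqref{formula} holds for every $f\in C^2(\R)$.
\end{Tm}

{\bf Proof:} In the proof of Theorem \ref{integral}, enlarge $p$ so that
$p>2m+2$. Then $W$ is continuous for the norm $\sum|g_k|(2k)^{-p/2}$, and Step
2 goes through with the first inequality of \eqref{shift}.

Let $f'$ and $f''$ be bounded. The coefficients and the norm of $X$ are
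continuous, so $X$ and $f'(X)$ are continuous in $\W$. Fix $\alpha$, choose
$N$ with $\alpha_k=0$ for $k>N$, and for $\eta\ge0$ set
\[
X_\eta=\sum_{k\le N}x_kZ_k+\rho_\eta Z_{N+1},\qquad
\rho_\eta=\Big(\eta+r-\sum_{k\le N}x_k^2\Big)^{1/2}.
\]
For $\eta>0$ this process has absolutely continuous paths and variance
$r+\eta$. By the chain rule, \eqref{product}, \eqref{fubini} and \eqref{wick},
the coefficient of index $\alpha$ of $f(X_\eta(t))-f(X_\eta(t_0))$ equals
\[
\int_{t_0}^t\Big(\sum_{k\le N}x_k'(s)\,f'(X_\eta(s))_{\alpha-\epsilon_k}
+\frac12r'(s)\,f''(X_\eta(s))_\alpha\Big)ds.
\]
The derivative of $\rho_\eta$ does not appear, because $\alpha_{N+1}=0$. By
dominated convergence the equality persists at $\eta=0$. For each $s$, the
vectors $(X_0(s),Z_1,\ldots,Z_N)$ and $(X(s),Z_1,\ldots,Z_N)$ have the same
law, so $X_0$ may be replaced by $X$. Thus the two sides of \eqref{formula}
have the same coefficients.

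Finally, let the paths be continuous and $f\in C^2(\R)$. On $\Omega_n$, the
terms of \eqref{formula} other than the stochastic integral are the same for
$f$ and $f_n$. Hence the localized integral exists and satisfies
\eqref{formula}.\qed

Theorem \ref{general} contains \cite[Theorem 6.1]{AAL}, the bound on $x_k'$
being supplied by \cite[Section 4]{AAL}. It also applies to any even $\sigma$
with $\int d\sigma(u)/(1+u^2)<\infty$ for which $r$ is absolutely continuous.
To see this, consider the real Hilbert space of those
$\phi\in\mathbf L_2(d\sigma)$ with $\phi(-u)=\overline{\phi(u)}$. Splitting it
along the sets $\{j-1\le|u|<j\}$ gives an orthonormal basis $(\phi_k)$, indexed
by a subset of $\N$, with $\phi_k$ supported in $[-k,k]$. Put
\[
x_k(t)=\int_\R\frac{e^{itu}-1}{iu}\,\overline{\phi_k(u)}\,d\sigma(u),
\]
and $x_k=0$ for unused indices. Then \eqref{cov} holds by Parseval's equality,
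and $|x_k'|\le\sigma([-k,k])^{1/2}\le Ck$.

\section{Concluding remarks}\label{sec:rem}

{\bf 1.} Step 1 in the proof of Theorem \ref{integral} takes the place of
\cite[Sections 2 and 3]{AAL}. It is an instance of the classical principle
that bounded sets in nuclear K\"othe sequence spaces have a coordinatewise
majorant. Estimate \eqref{shift} is the only part of V\r{a}ge's inequality
which is needed.

{\bf 2.} The $S$-transform proof, as in \cite{Bender}, needs a Gaussian change
of measure, the totality of the Wick exponentials and the heat equation.
Formulas like that of Theorem \ref{general} are known by this route
\cite{Bender,Leb}, and \cite{Bender} also allows jumps, which we do not treat.
Differentiating along a Gaussian path and then integrating by parts is the
standard Gaussian interpolation argument for Price's theorem \cite{Price}. We
have not seen the merging of coordinates in Section \ref{sec:gen} used to
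reduce an It\^o formula to the chain rule.

{\bf 3.} Localization does not change the integral of Theorem \ref{ito} when
that integral already exists in $\W$. This is not used above, but we record
the reason. Suppose that $f'(X)$ is continuous in $\W$, and that its integral
$I$ from Theorem \ref{integral} lies in $\W$. The variables
\[
u_k=\int_{t_0}^t(f'-f_n')(X(s))\,\widehat\sigma(s-\lambda_k)\,ds
\]
vanish on $\Omega_n$, and $\sum E[u_k^2]<\infty$. By \eqref{wick},
\[
E[(I-J_{f_n})\Phi]=\sum_kE[u_k\,\partial\Phi/\partial Z_k]
\]
for polynomials $\Phi$ in the $Z_k$, and hence on the Sobolev space
$\mathbb D^{1,2}$, in which they are dense \cite[Section 1.2]{Nualart}. Let
$T=\max(|t_0|,|t|)$ and $V=T\int_{-T}^TW(s)^2ds$. Then $V$ has chaos degree at
most two, and $X(s)^2\le V$ on $[t_0,t]$. Take $\Phi=\theta(V)H_\alpha$, with
$\theta$ smooth and compactly supported in $(-\infty,n^2)$. The gradient of
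$\Phi$ vanishes off $\Omega_n$, so $(I-J_{f_n})\theta(V)$ is orthogonal to
every $H_\alpha$. Therefore $I=J_{f_n}=J_f$ almost surely on $\{V<n^2\}$, for
every $n$.

\end{document}
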